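# Covariate-adjusted Fisher randomization tests and a complete class theorem for the average treatment effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher randomization tests (FRTs) based on studentized regression adjustments are exact under the strong null hypothesis and asymptotically valid under the weak one. Their known optimality properties compare one adjustment with another. We compare them with all procedures that share one property of the unadjusted $t$-test: tolerance of spillovers of size $N^{-1/2}$ per unit. We prove that every such estimator is asymptotically dominated by a cross-fitted regression adjustment whose learner converges to a fixed, possibly incorrect, limit. The comparison is in local worst-case risk and holds simultaneously at all finite populations with bounded fourth moments. It allows arbitrary covariates and arbitrary effect heterogeneity. Convergence of the learner, the usual sufficient condition for machine-learning adjustment, therefore costs nothing. The result gives the exact local minimax risk over any outcome model, including models that cannot be learned consistently. It also gives a power bound for all robust tests, which the adjusted FRT attains when the unexplained effect variation vanishes. With $o(N)$ covariates the best linear adjustment is attainable. With proportionally many covariates there are models in which no robust test improves on the unadjusted one. The theory is design-based throughout.

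## 1. The limits of covariate adjustment

Fisher's (1935) randomization test is exact for the hypothesis of no individual effects, whatever statistic it uses. Studentization makes it asymptotically valid for the hypothesis of zero average effect (Ding and Dasgupta, 2018; Wu and Ding, 2021). Zhao and Ding (2021) examined twelve statistics and recommended the robust $t$-statistic from Lin's (2013) regression. They left open a rigorous theory of power and the extension to high-dimensional and machine-learning adjustments. Behind both is a more basic question: can any analysis of a randomized experiment do better than regression adjustment?

Many adjustments are now available. One group assumes that the fitted predictions approach a non-random limit, and shows that the estimator behaves as if the limit were known (Guo and Basse, 2023; Su et al., 2023; Lu et al., 2025). Another uses leave-one-out fitting or bias correction (Wager et al., 2016; Wu and Gagnon-Bartsch, 2018; Lei and Ding, 2021; Chiang et al., 2023; Lu et al., 2023). Some methods in this second group gain precision from fits that do not converge.

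Converse results are more limited. Design-based optimality usually refers to a specified family of adjustments (Lin, 2013; Middleton, 2018), and Chang (2023, Remark 8) notes the absence of a design-based counterpart of semiparametric efficiency. Sudijono et al. (2026) obtain minimax risks over all estimators, without covariates. Super-population bounds (Armstrong, 2022) concern a fixed distribution, and such bounds can be unattainable when the covariates are high-dimensional (Robins and Ritov, 1997).

The two closest results restrict the form of the competitor. Spiess (2025) represents exactly unbiased estimators as leave-out regression adjustments. Klaassen (1987) shows, under independent sampling, that a locally asymptotically linear estimator yields a consistent estimator of its influence function.

We place no restriction on the form of the competitor. It may be biased, non-normal, unstable or irregular. We instead evaluate it in the presence of very small spillovers, in the spirit of the shrinking neighborhoods of robust statistics (Rieder, 1994). This is a natural requirement, because the difference in means tolerates limited unknown interference (Sävje et al., 2021), and covariate adjustment is meant to add precision without adding assumptions.

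Our main result, Theorem 2, turns any procedure into a convergent learner. It then shows that the procedure can be imitated from a single normal observation, distributed like the resulting adjusted estimator. This is a finite-population counterpart of the representation theorems of Hájek (1972) and Le Cam (1972), and it needs no outcome model. Complete class, minimax and power statements follow.

We use the following notation. For $a\in\mathbb R^N$, let $|a|$ be the Euclidean norm, $\|a\|_k=(N^{-1}\sum_i|a_i|^k)^{1/k}$ and $\|a\|=\|a\|_2$. Let $[a]_M$ clip each coordinate to $[-M,M]$. The symbols $G,G',G''$ denote independent $\mathcal N(0,I_N)$ vectors, and $G_0,G_1$ denote independent standard normal scalars. Dependence on $N$ is usually suppressed.

## 2. Basic setup under complete randomization

### 2.1. Potential outcomes and weak interference

A population is a pair $y=\{y(0),y(1)\}$ of vectors in $\mathbb R^N$. Its average treatment effect is $\tau(y)=N^{-1}\sum_i\{y_i(1)-y_i(0)\}$. Let $\mathcal Y(B)$ contain the populations with $\|y(0)\|_4,\|y(1)\|_4\le B$. Covariates are fixed and arbitrary, and every statistic below may depend on them.

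The assignment $Z$ is uniform on the set $\mathcal Z$ of binary vectors with $Np$ ones. Here $p=1-q$ stays in a compact subset of $(0,1)$. For $z\in\{0,1\}^N$, write $y(z)=\{y_i(z_i)\}_{i=1}^N$ and define

$$s(z)=\frac{z-p1_N}{\sqrt{pq}},\qquad m(y)=q\,y(1)+p\,y(0).$$

On $\mathcal Z$ we have $s^\top1_N=0$ and $|s|^2=N$. The difference in means is

$$\frac{s(Z)^\top y(Z)}{N\sqrt{pq}}=\tau(y)+\frac{s(Z)^\top m(y)}{N\sqrt{pq}}. \tag{1}$$

Thus $m(y)$ is the vector that an adjustment should predict.

The observed outcome is $Y=y(Z)+r(Z)$, where $r$ is an unknown spillover. Let $z^j$ be $z$ with its $j$th coordinate switched.

**Condition 1.** The map $r:\{0,1\}^N\to\mathbb R^N$ satisfies

1. $|r(z)|\le K$ for all $z$;
2. $\sum_j|r(z^j)-r(z)|^2\le K^2$ for all $z$;
3. $E\{s(Z)^\top r(Z)\}^2\le K^2\sqrt N$.

Denote this class by $\mathcal R_K$. In root mean square, the total spillover on a unit is $O(N^{-1/2})$, and the effect of one unit's treatment on another unit is $O(N^{-1})$. The third requirement says that spillovers change the difference in means by $o_P(N^{-1/2})$, so $\tau(y)$ remains the target. It follows from the other two, after enlarging $K$, whenever $r_i$ does not depend on $z_i$. The spillovers used in proving Theorem 2 leave the difference in means exactly unchanged.

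The strong null hypothesis states that $Y$ does not depend on the assignment. The weak null hypothesis states that $\tau(y)=0$. Write $E_{y,r}$ for expectation under $(y,r)$.

**Definition 1.** A sequence of tests $\varphi$ has *robust level* $\alpha$ if, for all $B$ and $K$,

$$\limsup_{N\to\infty}\ \sup\{E_{y,r}\varphi:\ y\in\mathcal Y(B),\ \tau(y)=0,\ r\in\mathcal R_K\}\le\alpha .$$

As in classical efficiency theory, we exclude superefficiency by evaluating a competitor on a small neighborhood. Let $\mathcal N_\varepsilon(y)$ contain the populations $y'$ with

$$\|y'(t)-y(t)\|\le\varepsilon,\qquad \|y'(t)\|_4\le\|y(t)\|_4+\varepsilon\qquad(t=0,1).$$

### 2.2. Convergent learners and the adjusted FRT

Fix constants $M<\infty$ and $\eta\in(0,1)$. Draw a holdout set $V$ containing each unit independently with probability $\eta$. The *training data* are

$$V\quad\text{and}\quad\{(Z_i,\ [Y_i]_M+\eta G'_i): i\notin V\}.$$

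**Definition 2.** A *learner* consists of $(M,\eta)$ and, for each $N$, a measurable map from the training data to a vector $\tilde c\in[-M,M]^N$. It is *convergent* if there are non-random vectors $c(y)\in[-M,M]^N$ with $\sup_yE_{y,0}\|\tilde c-c(y)\|^2\to0$.

The limit need not be an accurate prediction, and no rate is required. This is a uniform version of the stability assumption of Lu et al. (2025, Assumption 3).

Average the held-out predictions over $V$ and $G'$ to obtain $g_i=E(\tilde c_i\mid i\in V,Z,Y)$. Form the pseudo-outcomes

$$Y-g+\eta\xi ,$$

where $\xi$ is a vector of independent random signs drawn before the experiment. The last term only keeps variances away from zero.

Let $x_i$ be a fixed number of bounded covariates, possibly none, whose covariance matrix has eigenvalues bounded away from zero. Regress the pseudo-outcomes on the treatment, the centered $x_i$ and their interactions. Let $\hat\tau$ be the treatment coefficient and $\widetilde{\rm se}$ its robust standard error. The *adjusted FRT* is the two-sided FRT with statistic $\hat\tau/\widetilde{\rm se}$. It refits the learner under each permutation and keeps $\xi$ fixed. With the zero learner and without $\xi$, this is the test recommended by Zhao and Ding (2021).

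## 3. Asymptotic theory

### 3.1. Limiting distributions and validity

Let $H$ be the projection onto the span of the intercept and the covariates $x_i$. Define

$$v(y)=\frac{\|(I-H)\{m(y)-c(y)\}\|^2+\eta^2}{pq},\qquad w(y)=\|(I-H)\{y(1)-y(0)\}\|^2 .$$

**Theorem 1.** Fix a convergent learner, $B$ and $K$. Along any sequence of $y\in\mathcal Y(B)$ and $r\in\mathcal R_K$:

(a) $\sqrt N\{\hat\tau-\tau(y)\}/v(y)^{1/2}\rightsquigarrow\mathcal N(0,1)$ and $N\widetilde{\rm se}^{\,2}=v(y)+w(y)+o_P(1)$;

(b) the randomization distribution of $\hat\tau/\widetilde{\rm se}$ converges weakly to $\mathcal N(0,1)$ in probability.

The adjusted FRT is therefore finite-sample exact under the strong null hypothesis and has robust level $\alpha$.

Theorem 1 is the easier half of the theory. It extends familiar cross-fitting arguments to Condition 1. Unlike the method of Yu et al. (2026) for network interference, it needs no knowledge of who affects whom, because the spillovers here are small.

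### 3.2. A representation theorem for arbitrary procedures

Think of $\psi_k$ below as the loss of some procedure when the average effect equals $\tau_k$.

**Theorem 2.** Fix $B$, $\varepsilon\in(0,1)$, an integer $n$, and any sequence $K_N\to\infty$, however slowly growing. For each $N$, let $\psi_1,\dots,\psi_n$ be measurable functions of $(Z,Y)$ with values in $[0,1]$, and let $\tau_1,\dots,\tau_n$ be real numbers.

There is a convergent learner with the following property for all large $N$ and all $y\in\mathcal Y(B)$. We have $pq\,v(y)\le(B+1)^2$, and there is a randomized map $\mathcal K_y$ from real numbers to data sets such that

$$E\,\psi_k\{\mathcal K_y(X_k)\}\ \le\ \sup_{\substack{y'\in\mathcal N_\varepsilon(y),\ \tau(y')=\tau_k\\ r\in\mathcal R_{K_N}}}E_{y',r}\,\psi_k+\varepsilon,\qquad X_k\sim\mathcal N\{\tau_k,\ v(y)/N\},$$

for every $k$ with $|\tau_k-\tau(y)|\le\varepsilon/4$.

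The same learner serves all populations, and the map $\mathcal K_y$ does not depend on $k$. Any performance that a procedure can guarantee near $y$ is therefore available from one normal observation with the variance of $\hat\tau$.

The proof has three steps.

1. Weak spillovers can steer the outcomes toward values that are unfavorable to the procedure. Its worst-case loss is consequently an envelope that barely depends on the noise in the outcomes.
2. The analyst can evaluate this envelope at assignments close to the observed one. Analytic continuation then recovers its gradient at independent assignments. These gradients do not depend on the realized assignment in the limit, so they can serve as covariates.
3. Stratify on finitely many such gradients. The remaining estimation error is asymptotically independent of the envelope, so the procedure has no information about it.

The first step uses the drift of Föllmer (1985); see also Lehec (2013). The second resembles the extrapolation used in population recovery (Moitra and Saks, 2013). The third is related to weak regularity lemmas (Frieze and Kannan, 1999) and to the use of smoothed gradients by De et al. (2019) to find the directions on which a function depends.

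### 3.3. Consequences for estimation

Let $\ell:\mathbb R\to[0,1]$ be continuous, even and nondecreasing on $[0,\infty)$.

**Corollary 1 (complete class).** Let $T$ be any sequence of estimators. Fix $B$, $\varepsilon>0$ and $K_N\to\infty$. There is a convergent learner such that, for all large $N$ and all $y\in\mathcal Y(B)$,

$$E_{y,0}\,\ell\big[\sqrt N\{\hat\tau-\tau(y)\}\big]\ \le\ \sup_{y'\in\mathcal N_\varepsilon(y),\ r\in\mathcal R_{K_N}}E_{y',r}\,\ell\big[\sqrt N\{T-\tau(y')\}\big]+\varepsilon .$$

By Theorem 1, the left side changes by $o(1)$ under any spillover in a fixed class $\mathcal R_K$.

An outcome model is any sequence of sets $\mathcal P_N\subset\mathcal Y(B)$. It may express linearity, sparsity, smoothness or any other relation to the covariates. Let $\mathcal P_N^\varepsilon=\bigcup_{y\in\mathcal P_N}\mathcal N_\varepsilon(y)$ and

$$v_*=\lim_{\varepsilon\downarrow0}\ \inf_{\text{convergent learners}}\ \limsup_{N\to\infty}\ \sup_{y\in\mathcal P_N^\varepsilon}v(y).$$

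This quantity is defined by a prediction problem alone.

**Corollary 2 (exact minimax risk).** For every outcome model,

$$\lim_{\varepsilon\downarrow0}\lim_{K\to\infty}\limsup_{N\to\infty}\ \inf_T\ \sup_{y\in\mathcal P_N^\varepsilon,\ r\in\mathcal R_K}E_{y,r}\,\ell\big[\sqrt N\{T-\tau(y)\}\big]=E\,\ell(v_*^{1/2}G_0).$$

The minimax risk is thus always that of a normal error, even when the model is too large to be learned.

### 3.4. Consequences for power

Let $\kappa_\alpha$ be the upper $\alpha/2$ quantile of $\mathcal N(0,1)$. In the next result, robustness is required only of the level. Power is measured without interference.

**Corollary 3.** Let $\varphi$ have robust level $\alpha\in(0,1)$, and fix $B$, $\delta>0$ and $\varepsilon>0$. There is a convergent learner such that, for all large $N$ and all $y\in\mathcal Y(B)$ with $\tau(y)=\delta/\sqrt N$,

$$\inf_{y'\in\mathcal N_\varepsilon(y),\ |\tau(y')|=\delta/\sqrt N}E_{y',0}\,\varphi\ \le\ P\big\{|\delta+v(y)^{1/2}G_0|>\kappa_\alpha v(y)^{1/2}\big\}+\varepsilon . \tag{2}$$

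The power of the adjusted FRT at $y$ is

$$P\big[|\delta+v(y)^{1/2}G_0|>\kappa_\alpha\{v(y)+w(y)\}^{1/2}\big]+o(1). \tag{3}$$

The probabilities in (2) and (3) differ only through $w(y)$, the usual conservative term in the standard error. When $w(y)\to0$, the adjusted FRT matches the competitor and is also exact under the strong null hypothesis. This covers constant effects and effects linear in $x_i$, with no restriction on the baseline outcomes.

## 4. Experiments with many covariates

Two examples locate the boundary of robust adjustment.

**Proposition 1.** Let $\Pi$ be the projection onto any $J=o(N)$ covariates. For every $B$ and $\varepsilon>0$, some convergent learner satisfies

$$pq\,v(y)\le\|(I-\Pi)m(y)\|^2+\varepsilon\qquad\text{for all }y\in\mathcal Y(B).$$

No condition on leverages is needed. The conclusion changes when the number of covariates is proportional to $N$.

**Proposition 2.** Let $a\sim\mathcal N(0,\Sigma)$, where $\Sigma$ is known, has bounded operator norm, and satisfies $N^{-1}\operatorname{tr}\Sigma\to\sigma^2>0$. Let $y_i(t)=a_i+(t-p)\delta/\sqrt N$ with $\delta>0$. Every test of robust level $\alpha$ satisfies

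$$\limsup_{N\to\infty}E_aE_{y,0}\,\varphi\le\Phi\{\delta\sqrt{pq}/\sigma-\Phi^{-1}(1-\alpha)\}.$$

The right side is the limiting power of the one-sided unadjusted $t$-test.

For instance, take $\Sigma=I+b\Pi$ with $\Pi$ of rank $N/2$. Without interference, least squares has variance about $2/(Npq)$ for every $b$, whereas the difference in means has variance about $(1+b/2)/(Npq)$. For large $b$ the gain is substantial. Proposition 2 shows that a robust test can keep none of it. Its proof uses only spillovers that are linear in the other units' assignments.

## 5. Discussion

Under Condition 1, the search for a better estimator of the average treatment effect reduces to the search for a better convergent learner. The studentized FRT then supplies exactness under the strong null hypothesis and validity under the weak one.

Three limitations remain. First, robustness to weak interference is a real restriction, as Proposition 2 shows. We do not characterize the optimal procedure when interference is known to be exactly zero.

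Second, the estimation results are sharp under arbitrary heterogeneity, but we show that the FRT attains the power bound only when $w(y)\to0$. Otherwise a sharper variance bound may improve on (3).

Third, the learner in Theorem 2 establishes existence and is not a practical algorithm. The proof gives no rate. It also covers only complete randomization.

---

# Supplementary Material

Section S1 collects basic facts. Section S2 proves Theorem 1, and Section S3 proves Theorem 2. Section S4 proves the corollaries and propositions.

## S1. Notation and basic facts

Let $\nu$ be the law of $N$ independent Bernoulli$(p)$ variables. An *$\eta$-resampling* of $z$ replaces each coordinate, independently with probability $\eta$, by a new Bernoulli$(p)$ draw. This operation is reversible with respect to $\nu$. Constants $C$ never depend on $N$ or on the population.

**(F1)** We have $\nu(\mathcal Z)\ge1/(C\sqrt N)$. A sum of independent Bernoulli variables with total variance $\sigma^2$ takes any given value with probability at most $C/\sigma$. Consequently, on the event $|V|\ge\eta N/2$, the law of $(Z_i)_{i\notin V}$ has a bounded density with respect to its law under $\nu$.

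**(F2)** Under complete randomization, $E\{s(Z)^\top a\}^2\le2|a|^2$ for fixed $a$.

**(F3)** If $U_1,U_2,\dots$ are orthogonal with $EU_j^2\le A$, then $\sum_j\{E(fU_j)\}^2\le A\,Ef^2$. This is Bessel's inequality.

**(F4)** A function on $\{0,1\}^N$ has an expansion $F(z)=\sum_A\hat F_A\prod_{i\in A}s_i(z)$, with $\sum_A\hat F_A^2=E_\nu F^2$. Define its multilinear extension

$$\bar F(b)=\sum_A\hat F_A\prod_{i\in A}b_i,\qquad b\in\mathbb C^N.$$

If $z$ has independent coordinates with $Es(z)=b$, then $EF(z)=\bar F(b)$. For $\mu>0$, the Cauchy–Schwarz inequality gives

$$|\bar F(b)|^2\le\Big(\sum_A\mu^{2|A|}\hat F_A^2\Big)e^{|b|^2/\mu^2}=E_\nu\big\{\bar F(\mu s)^2\big\}\,e^{|b|^2/\mu^2}. \tag{S1}$$

**(F5)** Suppose $r_i$ does not depend on $z_i$, and write $\partial_jr$ for the difference between $z_j=1$ and $z_j=0$. Then

$$E_\nu(s^\top r)^2=E_\nu|r|^2+pq\sum_{i\ne j}E_\nu(\partial_jr_i\,\partial_ir_j).$$

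With (F1), this proves the claim made after Condition 1.

## S2. Proof of Theorem 1

Write $c=c(y)$ and $s=s(Z)$. The spillover moves the clipped outcomes by a vector of norm at most $K$. Shifting $\eta G'$ by that vector has a likelihood ratio $L$ with $E(L^2\mid Z)\le e^{K^2/\eta^2}$. Hence

$$g_i-c_i=\eta^{-1}E\{1(i\in V)(\tilde c_i-c_i)L\mid Z\},$$

where $\tilde c$ is computed from the outcomes without interference. Put $\Xi=N^{-1/2}\sum_{i\in V}s_i(\tilde c_i-c_i)$. The Cauchy–Schwarz inequality yields

$$E\|g-c\|^2\le C\,E\|\tilde c-c\|^2\to0,\qquad N^{-1}E\{s^\top(g-c)\}^2\le C\,E\Xi^2 .$$

Given $V$, $G'$ and the assignments outside $V$, the vector $\tilde c$ is fixed and the units in $V$ are completely randomized. Separating the conditional mean and variance gives

$$E(\Xi^2\mid V,G',Z_{V^c})\le C\|\tilde c-c\|^2\Big\{1+|V|^{-1}\Big(\sum_{i\in V}s_i\Big)^2\Big\}.$$

The term in braces has a bounded second moment, by comparison with sampling with replacement (Hoeffding, 1963, Theorem 4). Since $\|\tilde c-c\|\le2M$, it follows that $E\Xi^2\to0$.

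The pseudo-outcomes thus equal $y^*(Z)+a$, where $y^*(t)=y(t)-c+\eta\xi$ and $a=r-(g-c)$. We have $\|a\|=o_P(1)$ and $s^\top a=o_P(\sqrt N)$.

Lin's estimator is linear in the outcomes. Applied to $a$, it equals the difference in means of $a$ minus the product of the covariate imbalance and a slope. The imbalance is $O_P(N^{-1/2})$ and the slope is $O_P(\|a\|)$. So $a$ changes $\hat\tau$ by $o_P(N^{-1/2})$. The robust standard error is a weighted Euclidean norm of the residuals, with weights that are uniformly $O_P(N^{-1})$. So $a$ changes it by $o_P(N^{-1/2})$ as well.

We now use Theorem 4 and Lemma S6 of Zhao and Ding (2021). They concern a fixed population with bounded covariates, bounded fourth moments, convergent first and second moments, and positive limiting residual variances. Write $b(t)$ for the residuals of its potential outcomes on $(1,x_i)$. Then $\sqrt N$ times the error of Lin's estimator is asymptotically normal with variance $\|qb(1)+pb(0)\|^2/(pq)$. The limit of $N\widetilde{\rm se}^{\,2}$ exceeds this variance by $\|b(1)-b(0)\|^2$.

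For any vector $u$ of bounded norm $\|u\|$ that is independent of $\xi$,

$$\|(I-H)(u+\eta\xi)\|^2=\|(I-H)u\|^2+\eta^2+o_P(1).$$

The cited result therefore applies to $y^*$, conditionally on $\xi$ and along subsequences. This proves (a).

For (b), apply the same argument to the imputed population $(Y,Y)$, conditionally on $Y$ and $\xi$. This population belongs to $\mathcal Y(2B+K)$ and has $\tau=w=0$. The robust level follows because $w\ge0$. Exactness holds for every test statistic. ∎

## S3. Proof of Theorem 2

### S3.1. The envelope

Set $\rho=\varepsilon/4$, and let $\zeta$ be a sufficiently small absolute multiple of $\varepsilon^2$. Choose $M\ge\max(1,B^2/\zeta)$, and then $\eta<1/8$ with $M\eta^{1/4}\le\zeta$. From now on, $C$ may depend on these constants. The fixed covariates play no role in this section.

Let $\theta=[y]_M$, so that $\|\theta(t)-y(t)\|\le\zeta$. Write

$$m=m(\theta),\qquad e(z)=s(z)^\top m/\sqrt N.$$

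Let $R$ contain each unit independently with probability $\eta+3\eta(1-\eta)$. Let $\theta^R$ be $\theta$ with both potential outcomes set to zero on $R$.

Fix $k$ and suppress it. Put $P_z=I-s(z)s(z)^\top/N$. For $z\in\mathcal Z$, $Y\in\mathbb R^N$ and $e\in\mathbb R$, define

$$D(z,Y,e)=P_zY+(\sqrt{pq}\,\tau_k+e/\sqrt N)\,s(z),$$

$$f(z,Y,e)=E\,\psi_k\{z,\ D(z,Y+\rho G,\ e+\rho G_0)\}.$$

The function $f$ is $\rho^{-1}$-Lipschitz in $e$.

Let $\tilde Z$ be an $\eta$-resampling of $Z$, and let $\varpi$ be its density with respect to $\nu$. For $z\in\{0,1\}^N$, define

$$h(z,Y,e)=\varpi(z)\,E\{f(Z,Y,e)\mid\tilde Z=z\}.$$

By reversibility, $h(z,Y,e)=E\{f(z',Y,e)1(z'\in\mathcal Z)\}/\nu(\mathcal Z)$, where $z'$ is an $\eta$-resampling of $z$. Fact (F1) gives $0\le h\le\varpi\le C$. Performing the resampling in two stages also gives

$$h(z,Y,e)=E\,f^\circ(z'',\ Y+\rho G,\ e+\rho G_0), \tag{S2}$$

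where $z''$ is an $(\eta/2)$-resampling of $z$ and $0\le f^\circ\le C$.

For $\beta\ge1$, define a soft maximum and its average:

$$\Lambda(z,Y,e)=\beta^{-1}\log E\exp\{\beta h(z,Y+\eta G'',e)\},$$

$$F(z,e)=E\,\Lambda\{z,\ \theta^R(z)+\eta G',\ e\}.$$

Both lie in $[0,\varpi(z)]$ and are $\varpi(z)/\rho$-Lipschitz in $e$. The analyst knows $\Lambda$, whereas the envelope $F$ depends on the population.

**Lemma S1.** Let $\beta=\beta_N\to\infty$ slowly enough. For all large $N$ and all $y\in\mathcal Y(B)$ with $|\tau_k-\tau(y)|\le\varepsilon/4$,

$$\inf_{y'}E_{y',0}\,\psi_k-\varepsilon/8\ \le\ E_\nu F\{z,e(z)\}\ \le\ \sup_{y',r}E_{y',r}\,\psi_k+\varepsilon/8 .$$

Here $y'$ ranges over $\mathcal N_\varepsilon(y)$ with $\tau(y')=\tau_k$, and $r$ ranges over $\mathcal R_{K_N}$.

*Proof. Step 1: smoothness.* Fix $R$ and $G'$, and put

$$\gamma_z(x)=h\{z,\ \theta^R(z)+\eta G'+\eta x,\ e(z)\}.$$

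By (S2), the gradient of $\gamma_z$ and the operator norm of its Hessian are bounded by $C$. We claim that, for all $z$ and $x$,

$$\sum_j\big\{|\gamma_{z^j}(x)-\gamma_z(x)|^2+|\nabla\gamma_{z^j}(x)-\nabla\gamma_z(x)|^2\big\}\le C. \tag{S3}$$

Switching $z_j$ changes $e(z)$ by $O(N^{-1/2})$. Since $h$ and $\nabla_Yh$ are Lipschitz in $e$, these changes contribute at most $C$ to the sum.

The switch also changes the $j$th outcome by some $a_j$ with $|a_j|\le2M$. In (S2), the changes in $z_j$ and $Y_j$ together amount to inserting a likelihood ratio $L_j$. This ratio depends only on $(z''_j,G_j)$ and has bounded moments. The change in $h$ is $E\{f^\circ(L_j-1)\}$.

Since $\nabla_Yh=E(f^\circ G)/\rho$, the change in its $i$th coordinate is

$$\rho^{-1}E\{f^\circ(L_j-1)G_i\}\quad(i\ne j),\qquad \rho^{-1}E\big[f^\circ\{(G_j-a_j/\rho)L_j-G_j\}\big]\quad(i=j).$$

The variables $L_j-1$ are centered and independent, as are the variables $(G_j-a_j/\rho)L_j-G_j$. The variables $(L_j-1)G_i$ with $i<j$ are orthogonal, and so are those with $i>j$. Four applications of (F3) prove (S3).

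*Step 2: the drift.* Let $W$ be a standard Brownian motion in $\mathbb R^N$. Solve

$$X^z_t=W_t+\int_0^tb_z(u,X^z_u)\,du,\qquad b_z(t,x)=\nabla_x\log E\,e^{\beta\gamma_z(x+\sqrt{1-t}\,G)}.$$

This is Föllmer's process. The law of $X^z_1$ has density proportional to $e^{\beta\gamma_z}$ with respect to $\mathcal N(0,I_N)$. Convexity of the log moment generating function gives

$$E\gamma_z(W_1)\ \le\ \Lambda\{z,\theta^R(z)+\eta G',e(z)\}\ \le\ E\gamma_z(X_1^z). \tag{S4}$$

The drift is a ratio of Gaussian averages of $\nabla e^{\beta\gamma_z}$ and $e^{\beta\gamma_z}$, and the denominator is at least one. By Step 1, it is bounded and Lipschitz in $x$, with constants depending on $\beta$ but not on $N$. By (S3) and Jensen's inequality,

$$\sum_j|b_{z^j}(t,x)-b_z(t,x)|^2\le C_\beta.$$

Put $A(z)=\eta(X_1^z-W_1)$. Gronwall's inequality bounds $|A(z^j)-A(z)|$ by $C_\beta\int_0^1|b_{z^j}-b_z|(t,X^z_t)\,dt$. Therefore, for every Brownian path,

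$$|A(z)|\le C_\beta,\qquad\sum_j|A(z^j)-A(z)|^2\le C_\beta. \tag{S5}$$

*Step 3: a population and a spillover.* Draw a set $R'$ containing each unit independently with probability $\eta$, and draw $z^\circ\sim\nu$. Let $\tilde z$ be $z$ with its coordinates in $R'$ replaced by those of $z^\circ$. Define

$$y'_i(z_i)=\theta_i^R(\tilde z_i)+\eta G'_i+\eta W_{1,i}+\rho G_i+(z_i-p)\Delta,\qquad r(z)=P_zA(\tilde z).$$

Choose the constant $\Delta$ so that $\tau(y')=\tau_k$. The pair $(y',r)$ is random but independent of $Z$.

On $\mathcal Z$ we have $s^\top r=0$. Also, $P_z$ is bounded and $P_{z^j}-P_z$ has operator norm $O(N^{-1/2})$. Thus (S5) gives $r\in\mathcal R_{C_\beta}$. We let $\beta_N\to\infty$ so slowly that $C_{\beta_N}\le K_N$.

With probability tending to one, the changes on $R\cup R'$ and the noise $\eta G'+\eta W_1$ have $\|\cdot\|_4$-norm at most an absolute multiple of $\zeta$. On the same event, $\|\rho G\|_4\le\varepsilon/3$ and $|\Delta|$ exceeds $\varepsilon/4$ by at most an absolute multiple of $\zeta$. Hence $y'\in\mathcal N_\varepsilon(y)$ with probability tending to one, uniformly in $y$.

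By (1), the observed outcome is

$$D\big\{Z,\ \theta^R(\tilde Z)+\eta G'+\eta X_1^{\tilde Z}+\rho G,\ s(Z)^\top m(y')/\sqrt N\big\}.$$

Up to a constant vector, which is orthogonal to $s(Z)$, we have $m(y')=m+a+\rho G$. Here $a$ is independent of $(Z,G)$ and $E\|a\|^2\le22M^2\eta$.

Given $Z$, the variable $s(Z)^\top G/\sqrt N$ is standard normal and independent of $P_ZG$. Integrating out $G$ shows that the expectation of $\psi_k$ equals

$$E\,f\big\{Z,\ \theta^R(\tilde Z)+\eta G'+\eta X_1^{\tilde Z},\ e(Z)+s(Z)^\top a/\sqrt N\big\}.$$

By (F2), the last argument differs from $e(\tilde Z)$ by at most $10\zeta$ in $L^1$. Replacing it by $e(\tilde Z)$ changes the expectation by at most $10\zeta/\rho\le\varepsilon/16$.

The pair $(Z,\tilde Z)$ is independent of $(R,G',W)$. After the replacement, the expectation is therefore $E_\nu E\gamma_z(X_1^z)$. The right inequality in (S4) proves the upper bound in the lemma. Taking $r=0$ replaces $X_1^z$ by $W_1$, and the left inequality in (S4) proves the lower bound. ∎

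### S3.2. Learning gradients of the envelope

For $z^*\in\{0,1\}^N$, let $d(z^*,e)$ be the gradient of the multilinear extension of $F(\cdot,e)$ at the point $\eta s(z^*)$.

**Lemma S2.** We have $|d(z^*,e)|\le C$. Let $z^*\sim\nu$ be independent of the experiment. There is a function $\hat d$ of the training data, $z^*$ and $e$ such that $E_{y,0}|\hat d-d(z^*,e)|^2\to0$, uniformly in $y$ and $e$.

*Proof. Step 1: the soft maximum concentrates.* Let $\mu$ be the law of $G''$ tilted by $\exp\{\beta h(z,Y+\eta G'',e)\}$. Then $\nabla_Y\Lambda=E_\mu(G'')/(\beta\eta)$. The relative entropy of $\mu$ with respect to $\mathcal N(0,I_N)$ is at most $C\beta$, and $|E_\mu G''|^2$ is at most twice that entropy. Thus $|\nabla_Y\Lambda|^2\le C/\beta$.

The Gaussian Poincaré inequality now gives $\operatorname{var}_{G'}\Lambda(z,Y+\eta G',e)\le C/\beta$ for every $Y$.

Changing the membership of unit $i$ in $R$ shifts one outcome by at most $M$. This changes $E_{G'}\Lambda$ by $E\{(\Lambda-E_{G'}\Lambda)(L_i-1)\}$, where $L_i$ is a Gaussian likelihood ratio with bounded variance that depends only on $G'_i$. By (F3), the squares of these changes sum to at most $C/\beta$. The Efron–Stein inequality yields

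$$E\big[\Lambda\{z,\theta^R(z)+\eta G',e\}-F(z,e)\big]^2\le C/\beta\qquad\text{for all }z,e. \tag{S6}$$

*Step 2: evaluation near the observed assignment.* Suppose for now that $Z\sim\nu$. Let $0\le\lambda\le\lambda_1=1-3\eta/2$. Given $V$, label the units independently as follows:

- every unit is a *ghost* with probability $\eta$;
- a unit outside $V$ is *kept* with probability $\lambda$;
- all other units are *fresh*.

Set $z_i=z_i^*$ for ghosts and $z_i=Z_i$ for kept units. Draw $z_i$ anew for fresh units. Define

$$U_i=s_i(z)\,1(i\text{ is fresh})/P(i\text{ is fresh}\mid V).$$

Given $(V,Z,z^*)$, the $U_i$ are independent and centered, with variances at most $2/\eta$. By (F4),

$$d_\lambda:=E\{F(z,e)\,U\mid V,Z,z^*\}=\nabla\bar F\{\lambda s(Z)1_{V^c}+\eta s(z^*)\},$$

where $s(Z)1_{V^c}$ is $s(Z)$ with its coordinates in $V$ set to zero. Fact (F3) gives $|d_\lambda|\le C$. Note that $d_0=d(z^*,e)$.

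Now restrict $\lambda$ to $[1-3\eta,1-2\eta]$. Let $R$ consist of $V$, all units that are not kept, and an independent thinning of the kept units. Choose the thinning rate so that each unit outside $V$ enters $R$ with probability $3\eta$. Then $R$ has the law used in Section S3.1. Unconditionally, $z\sim\nu$ is independent of $(R,G')$.

The analyst can form $\theta^R(z)+\eta G'$. Outside $R$ it equals the training outcome, and on $R$ it is noise that can be simulated. Hence

$$\hat d_\lambda=E\big[\Lambda\{z,\theta^R(z)+\eta G',e\}\,U\ \big|\ \text{training data},\ z^*\big]$$

is a statistic. Conditional application of (F3), followed by (S6), gives

$$E|\hat d_\lambda-d_\lambda|^2\le C/\beta. \tag{S7}$$

*Step 3: extrapolation to $\lambda=0$.* Write $d_\lambda=\sum_{j\ge0}(\lambda/\lambda_1)^jD_j$, where $D_j$ is homogeneous of degree $j$ in $s(Z)$. The $D_j$ are orthogonal, $D_0=d(z^*,e)$, and $\sum_jE|D_j|^2=E|d_{\lambda_1}|^2\le C$.

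As $\lambda$ ranges over $[1-3\eta,1-2\eta]$, the sequences $\{(\lambda/\lambda_1)^j\}_{j\ge0}$ span a dense subspace of the sequences tending to zero, in the supremum norm. Indeed, a summable sequence that annihilates all of them defines a power series vanishing on an interval, so it is zero. Density follows from the Hahn–Banach theorem.

For every $\iota>0$ we can therefore find finitely many points $\lambda^{(l)}$ in this interval and weights $a_l$, not depending on $N$, such that

$$\sup_{j\ge0}\Big|\sum_la_l(\lambda^{(l)}/\lambda_1)^j-1(j=0)\Big|\le\iota .$$

Orthogonality and (S7) give

$$E\Big|\sum_la_l\hat d_{\lambda^{(l)}}-d(z^*,e)\Big|^2\le C\iota^2+C\Big(\sum_l|a_l|\Big)^2\big/\beta_N .$$

Let $\iota\to0$ slowly with $N$, and project the estimator onto a ball of radius $C$ containing $d$. This proves the lemma when $Z\sim\nu$. The estimator is bounded and uses only the assignments outside $V$, so (F1) transfers the result to complete randomization. ∎

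### S3.3. Decoupling

**Lemma S3.** Let $F:\{0,1\}^N\to[0,C]$, and let $c,u\in[-2M,2M]^N$ satisfy $c^\top u=0$. Put

$$\Gamma=N^{-1}E_\nu\{u^\top\nabla\bar F(\eta s)\}^2 .$$

Let $\chi$ be a fixed continuous, integrable function with integrable Fourier transform. As $\Gamma\to0$ and $N\to\infty$,

$$E_\nu\Big[F(z)\,\chi\Big\{\frac{s^\top(c+u)}{\sqrt N}\Big\}\Big]-E_\nu\Big[F(z)\,\chi\Big\{\frac{s^\top c}{\sqrt N}+\|u\|G_0\Big\}\Big]\to0,$$

uniformly in $F$, $c$ and $u$.

*Proof.* By Fourier inversion and dominated convergence, it suffices to treat $\chi(x)=e^{\mathrm i\omega x}$ for fixed $\omega$.

For a vector $a$ with bounded entries, put

$$\alpha_j=E\,e^{\mathrm i\omega a_js_j/\sqrt N},\qquad b_j=E\big(s_je^{\mathrm i\omega a_js_j/\sqrt N}\big)/\alpha_j.$$

Independence gives $E_\nu(Fe^{\mathrm i\omega s^\top a/\sqrt N})=\bar F(b)\prod_j\alpha_j$. Taylor expansion gives $\prod_j\alpha_j=e^{-\omega^2\|a\|^2/2}+o(1)$ and $|b-\mathrm i\omega a/\sqrt N|=O(N^{-1/2})$.

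By (S1) with $\mu=1$ and Cauchy's estimate, $\bar F$ is bounded and Lipschitz on bounded subsets of $\mathbb C^N$, uniformly in $N$. Therefore

$$E_\nu\big(Fe^{\mathrm i\omega s^\top a/\sqrt N}\big)=e^{-\omega^2\|a\|^2/2}\,\bar F(\mathrm i\omega a/\sqrt N)+o(1).$$

Apply this with $a=c+u$ and with $a=c$. Since $\|c+u\|^2=\|c\|^2+\|u\|^2$, it remains to compare the two values of $\bar F$.

Apply (S1) with $\mu=\eta$ to the multilinear polynomial $u^\top\nabla\bar F/\sqrt N$. It is at most $\Gamma^{1/2}e^{|b|^2/(2\eta^2)}$ in modulus at $b$. Integrating along the segment between the two points gives

$$\big|\bar F\{\mathrm i\omega(c+u)/\sqrt N\}-\bar F(\mathrm i\omega c/\sqrt N)\big|\le|\omega|\,\Gamma^{1/2}e^{8\omega^2M^2/\eta^2}.$$

This proves the lemma. ∎

### S3.4. Completion of the proof

Restore the index $k$. Each $F_k$ is bounded and uniformly Lipschitz in $e$. We can therefore fix a finite grid $\{e_l\}$, with piecewise linear hat functions $\chi_l$, having the following property. Replacing $F_k(z,e)$ by $\sum_lF_k(z,e_l)\chi_l(e)$ changes its expectation by at most $\varepsilon/32$, for any random $e$ with $Ee^2\le M^2$.

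*Strata.* Fix a large integer $n_0$ and a small $\delta_0>0$. A *seed* consists of independent draws $z_1^*,\dots,z^*_{n_0}\sim\nu$ and independent uniform offsets $o_{jkl}\in[0,1]$. Let $d_{jkl}$ be the gradient in Lemma S2 for $F_k$, $z^*_j$ and $e_l$. Give unit $i$ the label

$$\Big(\big\lfloor[\sqrt N\,d_{jkl,i}]_{1/\delta_0}/\delta_0+o_{jkl}\big\rfloor\Big)_{j,k,l}.$$

The number of possible labels is bounded. Let $c$ replace each entry of $m$ by its average over units with the same label. Put $u=m-c$ and $\sigma=\|u\|$. Then $c^\top u=0$ and $\sigma\le\|m\|\le B$.

The vector $u$ is orthogonal to the rounded version of each $\sqrt N\,d_{jkl}$. Rounding changes each entry by at most $\delta_0$. Clipping changes the entries by at most $\delta_0|d_{jkl}|^2$ on average. Hence

$$|u^\top d_{jkl}|/\sqrt N\le C\delta_0. \tag{S8}$$

Let $Q_{kl}=E(d_{1kl}d_{1kl}^\top)$ and $\hat Q_{kl}=n_0^{-1}\sum_jd_{jkl}d_{jkl}^\top$. Since the gradients are bounded, $E\|\hat Q_{kl}-Q_{kl}\|_{\rm F}^2\le C/n_0$. Call a seed *good* if all these Frobenius distances are at most $n_0^{-1/4}$. A seed is bad with probability at most $Cn_0^{-1/2}$, which we make smaller than $\zeta/M$.

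For a good seed, (S8) gives

$$u^\top Q_{kl}u/N\le M^2n_0^{-1/4}+C\delta_0^2.$$

The left side is the quantity $\Gamma$ in Lemma S3 for $F_k(\cdot,e_l)$. Choose $n_0$ and $\delta_0$ so that this bound is small enough. Lemma S3 and the grid approximation then give, for all large $N$, all good seeds and all $k$,

$$\big|E_\nu F_k\{z,e(z)\}-E_\nu F_k(z,\ s^\top c/\sqrt N+\sigma G_0)\big|\le\varepsilon/8. \tag{S9}$$

*The learner.* For each seed, compute the labels with the estimators from Lemma S2. Because the offsets are uniform, the expected fraction of incorrect labels is at most $\delta_0^{-1}\sum_{j,k,l}E|\hat d_{jkl}-d_{jkl}|$. This tends to zero.

Within each estimated stratum, average $s_i(Z)^2$ times the training outcome over the units outside $V$. Clip the result to $[-M,M]$, and use zero if there are no such units. Call the resulting vector $\hat c$.

We have $E\{s_i(Z)^2\theta_i(Z_i)\}=m_i$. The law of large numbers applies to the sums over the finitely many true strata. Mislabeled units contribute negligibly by the Cauchy–Schwarz inequality, and strata of vanishing relative size contribute negligibly by clipping. Thus $E\|\hat c-c\|^2\to0$, uniformly in $y$.

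Let $\tilde c$ be the average of $\hat c$ over seeds. By Jensen's inequality, this learner is convergent, and its limit $c(y)$ is the average of $c$ over seeds.

*The variance.* Fix $y$. From now on, let $c$ and $\sigma$ belong to a good seed that maximizes $\sigma$ among the good seeds. The maximum exists because there are finitely many partitions of the units. Then

$$\{pq\,v(y)\}^{1/2}\le\|m(y)-c(y)\|+\eta\le\sigma+3\zeta\le B+1 .$$

Put $\sigma'=\max[\sigma,\{pq\,v(y)\}^{1/2}]$. Since $E_\nu\varpi=1$, replacing $\sigma$ by $\sigma'$ in (S9) changes the second expectation by at most $3\zeta/\rho\le\varepsilon/8$. Combining this with Lemma S1 gives

$$\inf_{y'}E_{y',0}\psi_k-\frac\varepsilon2\ \le\ E_\nu F_k\Big(z,\frac{s^\top c}{\sqrt N}+\sigma'G_0\Big)\ \le\ \sup_{y',r}E_{y',r}\psi_k+\frac\varepsilon2 \tag{S10}$$

whenever $|\tau_k-\tau(y)|\le\varepsilon/4$.

*The map $\mathcal K_y$.* Given a real number $X$, draw $(Z,\tilde Z)$, $R$ and the Gaussian variables independently. Output the assignment $Z$ and the outcome vector

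$$P_Z\{\theta^R(\tilde Z)+\eta G'+\eta G''+\rho G\}+\Big(\sqrt{pq}\,X+\frac{\Omega}{\sqrt N}\Big)s(Z),$$

where

$$\Omega=s(\tilde Z)^\top c/\sqrt N+\{\sigma'^2-pq\,v(y)\}^{1/2}G_1+\rho G_0.$$

This map does not depend on $k$. For $X_k\sim\mathcal N\{\tau_k,v(y)/N\}$, the definitions of $f$ and $h$ give

$$E\,\psi_k\{\mathcal K_y(X_k)\}=E_\nu E\,h_k\big\{z,\ \theta^R(z)+\eta G'+\eta G'',\ s^\top c/\sqrt N+\sigma'G_0\big\}.$$

By Jensen's inequality, this is at most the middle term of (S10). Theorem 2 follows. ∎

## S4. Proofs of the corollaries and propositions

**Proof of Corollary 1.** In the experiment $X\sim\mathcal N(h,v)$, the minimax risk under $\ell$ is $E\ell(v^{1/2}G_0)$. It is approached by the Bayes risks of increasingly diffuse normal priors, and hence by those of finitely supported priors. The minimax risk over any finite parameter set is nondecreasing in $v$, and $E\ell(v^{1/2}G_0)$ is continuous in $v$. One finite set $\mathcal H$ therefore gives minimax risk at least $E\ell(v^{1/2}G_0)-\varepsilon$ for all $v$ in a given bounded interval.

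Apply Theorem 2 with the values $\tau_k=t+h/\sqrt N$. Here $h$ ranges over $\mathcal H$ and $t$ ranges over a finite $(\varepsilon/8)$-net of $[-2B,2B]$. Take $\psi_k=\ell\{\sqrt N(T-\tau_k)\}$.

Given $y$, choose $t$ nearest to $\tau(y)$. Then

$$\sqrt N\big[T\{\mathcal K_y(t+X/\sqrt N)\}-t\big]$$

is a randomized estimator of $h$ from $X\sim\mathcal N\{h,v(y)\}$. Its risk on $\mathcal H$ is at most the supremum in Corollary 1 plus $\varepsilon$. So $E\ell\{v(y)^{1/2}G_0\}$ is at most that supremum plus $2\varepsilon$. Apply Theorem 1 and rescale $\varepsilon$. ∎

**Proof of Corollary 2.** Theorem 1 gives the upper bound.

For the lower bound, fix $\varepsilon$ and let $\mathfrak R_\varepsilon$ be the expression inside the outer limit. A diagonal argument gives $K_N\to\infty$ and estimators whose maximal risk over $\mathcal P_N^\varepsilon\times\mathcal R_{K_N}$ has limit superior at most $\mathfrak R_\varepsilon$.

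Apply Corollary 1 with any $\varepsilon'\le\varepsilon/2$. The $\varepsilon'$-neighborhoods of the populations in $\mathcal P_N^{\varepsilon/2}$ lie in $\mathcal P_N^\varepsilon$. By Theorem 1, the resulting learner satisfies

$$\limsup_{N\to\infty}\ \sup_{y\in\mathcal P_N^{\varepsilon/2}}E\ell\{v(y)^{1/2}G_0\}\le\mathfrak R_\varepsilon+\varepsilon'.$$

Let $\varepsilon'\downarrow0$ and then $\varepsilon\downarrow0$. ∎

**Proof of Corollary 3.** Choose $K_N\to\infty$ so slowly that $\varphi$ retains asymptotic level $\alpha$ over $\mathcal Y(B+1)\times\mathcal R_{K_N}$. Run the construction of Section S3 with $\psi_1=\psi_2=\psi_3=\varphi$ and $(\tau_1,\tau_2,\tau_3)=(0,\delta,-\delta)/\sqrt N$. The definition of $D$ implies

$$F_k(z,e)=F_1(z,\ e+\sqrt{Npq}\,\tau_k).$$

The function $\varphi^\circ(a)=E_\nu F_1(z,\ s^\top c/\sqrt N+a)$ takes values in $[0,1]$. Regard it as a test based on one normal observation with variance $\sigma'^2\ge pq\,v(y)$. By (S10), its size is at most $\alpha+\varepsilon$ for large $N$. Its power at each of the means $\pm\delta\sqrt{pq}$ is at least the left side of (2) minus $\varepsilon/2$.

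By the Neyman–Pearson lemma, the symmetric two-sided normal test maximizes the average power at these two means. Its power is nonincreasing in the variance, and is continuous in the level uniformly over the noncentrality. Rescaling $\varepsilon$ proves (2). Theorem 1 gives (3). ∎

**Proof of Proposition 1.** Let $\theta=[y]_M$. Define

$$a_i=\frac{1(i\notin V)\,s_i(Z)^2\,\{\theta_i(Z_i)+\eta G'_i\}}{1-\eta},\qquad\tilde c=[\Pi a]_M.$$

When $Z\sim\nu$, the $a_i$ are independent, with means $m_i(\theta)$ and bounded variances. Hence $E\|\Pi a-\Pi m(\theta)\|^2\le CJ/N\to0$.

Clipping is a contraction, so (F1) shows that the learner is convergent with $c(y)=[\Pi m(\theta)]_M$. Because $m(\theta)\in[-M,M]^N$,

$$\|m(y)-c(y)\|\le\|(I-\Pi)m(\theta)\|+B^2/M\le\|(I-\Pi)m(y)\|+2B^2/M .$$

Take $M$ large and $\eta$ small. ∎

**Proof of Proposition 2.** Put $b=\delta\sqrt{pq}\,N/\operatorname{tr}\Sigma$, and let $\Sigma^\circ$ be $\Sigma$ with its diagonal set to zero. Define

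$$y_i'(t)=a_i+\frac{t-p}{\sqrt N}\Big(\delta-\frac{b\,\Sigma_{ii}}{\sqrt{pq}}\Big),\qquad r(z)=-\frac{b\,\Sigma^\circ s(z)}{\sqrt N}.$$

Then $\tau(y')=0$. By (F5), $r\in\mathcal R_K$ for a fixed $K$. Also $y'\in\mathcal Y(B)$ with probability tending to one, for a fixed $B$. The rejection probability under $(y',r)$, averaged over $a$, is therefore at most $\alpha+o(1)$.

Given $Z$, the outcomes under $(y,0)$ and $(y',r)$ are both normal with covariance $\Sigma$. Their means differ by $b\,\Sigma s(Z)/\sqrt N$. The squared Mahalanobis distance is $b^2s(Z)^\top\Sigma s(Z)/N$.

Under $\nu$, the quadratic form $s^\top\Sigma s/N$ has mean $N^{-1}\operatorname{tr}\Sigma$ and variance $O(N^{-1})$. By (F1), it converges in probability to $\sigma^2$ under complete randomization. The log likelihood ratio thus converges to that of a normal shift of size $\delta\sqrt{pq}/\sigma$. The Neyman–Pearson lemma completes the proof. ∎
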